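# A short proof of Young's filling inequalities for jet groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Young determined the filling volume functions and Dehn functions of the jet group $J^m(\mathbb R^k)$ for cycles and spheres of dimension at most $k$. We give a short, self-contained proof of the full theorem. All the upper bounds come from one explicit random homotopy. The proof needs no lattice, no triangulation of the group, no induction on skeleta and no deformation theorem.

## 1. Introduction

Let $m,k\ge1$, and give the jet group $G=J^m(\mathbb R^k)$ a left-invariant Riemannian metric. For $m=1$ this is the Heisenberg group of dimension $2k+1$.

The volume of a Lipschitz map is $\operatorname{vol}f=\int\operatorname{Jac}f$. The mass of an integral Lipschitz singular chain $\sum n_if_i$ is $\sum|n_i|\operatorname{vol}f_i$. The function $\mathrm{FV}^{d+1}(V)$ is the supremum, over $d$-cycles of mass at most $V$, of the infimal mass of a filling chain. The Dehn function $\delta^d(V)$ is defined in the same way, using Lipschitz maps $S^d\to G$ and their Lipschitz extensions to the ball.

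Throughout, fix $1\le d\le k$ and put
$$n=d+1,\qquad q=\begin{cases}d+1&\text{if } d<k,\\ k+m+1&\text{if } d=k.\end{cases}$$
The letter $C$ denotes constants depending only on $m$, $k$ and the metric.

**Theorem 1** (Young [16, Theorem 1]). *For all $V\ge1$, both $\mathrm{FV}^{d+1}(V)$ and $\delta^d(V)$ lie between $C^{-1}V^{q/d}$ and $CV^{q/d}$.*

### Previous proofs

For Heisenberg groups, the case $d=1$ goes back to [4, 6, 1, 11], and homological lower bounds are due to Burillo [3].

Young's proof starts from a lattice preserved by a dilation, together with compatible equivariant triangulations of $G$ and $G\times[0,1]$. He constructs horizontal maps on their skeleta by general position and induction, and applies the Federer–Fleming deformation theorem at every dyadic scale. Dehn functions need, in addition, a homotopical deformation theorem or comparison theorems between $\delta^d$ and $\mathrm{FV}^{d+1}$.

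For $d<k$ there is a later route, which gives the corresponding inequalities for integral currents in the Carnot–Carathéodory metric. It combines the Lipschitz extension theorem of Wenger and Young [15] with a theorem of Basso, Wenger and Young [2]. The first again uses a lattice, general position and induction on skeleta. The second uses Nagata dimension and a refined deformation theorem.

Gruber [7] extended Young's results to other stratified groups. Pallier [12] proved non-sharp polynomial bounds for all finitely generated nilpotent groups.

### What is new

Theorem 1 is Young's; the contribution here is its proof, which has two ingredients.

* A **closed formula** for compatible simplices at all positions and scales (§3) replaces the inductive construction of horizontal maps. It also covers the critical case $d=k$.
* **Sorting randomly perturbed distances** to a net gives barycentric coordinates for these simplices (§4). This replaces the triangulations and both deformation theorems. The estimate needed is a union bound.

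Together they prove the following statement, which handles cycles and spheres at once.

**Proposition 2.** *Let $M$ be $S^d$ or a finite disjoint union of $d$-simplices. Let $f:M\to G$ be Lipschitz with $\operatorname{vol}f\le V$, where $V\ge1$. There is a Lipschitz homotopy $H:f(M)\times[0,1]\to G$ from the inclusion to a constant map such that*
$$\operatorname{vol}\bigl(H\circ(f\times\mathrm{id})\bigr)\le CV^{q/d}.$$

Several ideas are borrowed. Building horizontal simplices from jets of functions, and coarsening up to scale $V^{1/d}$, come from [16]. Averaging over singular projections is the idea of Federer and Fleming [5]. Mapping through a complex that contains all scales is standard in Lipschitz extension theory [8, 15, 2], and our sorting is a form of barycentric subdivision. Randomly shifted distances come from graph clustering [9], and our estimate (5) is an analogue of [10, Lemma 2.2]. The lower bound is the usual Stokes argument, applied to a sphere like that of Rigot and Wenger [13].

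From analysis we use Rademacher's theorem, the area formula, Stokes' theorem for Lipschitz maps, and two elementary facts:

* **(L1)** A map between Riemannian manifolds is locally Lipschitz if its pointwise Lipschitz constant, $\limsup_{w'\to w}\operatorname{dist}(h(w),h(w'))/\operatorname{dist}(w,w')$, is a locally bounded function of $w$.
* **(L2)** Two Lipschitz maps that agree on a measurable set have the same derivative almost everywhere on that set.

## 2. The group and its scales

Let $\mathcal P$ be the space of polynomials of degree at most $m$ on $\mathbb R^k$. Then $G$ is the vector space $\mathbb R^k\times\mathcal P$, with product and dilation automorphisms [14, 15]
$$(a,Q)(x,P)=\bigl(a+x,\ Q+P(\cdot-a)\bigr),\qquad s_r(x,P)=\bigl(rx,\ r^{m+1}P(\cdot/r)\bigr).$$
Note that left translations are affine maps.

All left-invariant Riemannian metrics are bi-Lipschitz equivalent, so we may choose one. We give the tangent vector $w=(\dot x,\dot P)$ at $(x,P)$ the norm
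$$|w|^2=|\dot x|^2+\sum_{|\alpha|\le m}|\partial^\alpha\dot P(x)|^2 .$$
Call $w$ *horizontal* if $\partial^\alpha\dot P(x)=0$ for all $|\alpha|<m$. Left translations and dilations preserve this condition. The dilation $s_r$ multiplies $\dot x$ by $r$ and $\partial^\alpha\dot P(x)$ by $r^{m+1-|\alpha|}$. Hence it multiplies the length of a horizontal vector by exactly $r$, and for every $w$,
$$r|w|\le|s_rw|\le r^{m+1}|w|\qquad(r\ge1).\tag{1}$$

The *jet* of a smooth function $F$ at $x$ is $[F]_x=(x,P)\in G$, where $P$ is the Taylor polynomial of order $m$ of $F$ at $x$. For fixed $F$, the map $x\mapsto[F]_x$ is horizontal. Indeed, differentiating the identity $\partial^\alpha P(x)=\partial^\alpha F(x)$ gives $\partial^\alpha\dot P(x)=0$ for $|\alpha|<m$.

To treat all scales together, let $X=G\times(0,\infty)$ be the Lie group with product
$$(g,r)(g',r')=(g\,s_r(g'),\,rr').$$
It acts on $G$ by $(g,r)\cdot g'=g\,s_r(g')$. On jets this reads
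$$(a,Q,r)\cdot[F]_x=\Bigl[\,Q+r^{m+1}F\bigl(\tfrac{\cdot-a}{r}\bigr)\Bigr]_{a+rx}.\tag{2}$$
Give $X$ the left-invariant metric $|(\dot g,\dot r)|^2=|s_{1/r}\dot g|^2+(\dot r/r)^2$, with distance $\rho$. Its closed balls are compact. By (1),
$$|(\dot g,\dot r)|^2\le r^{-2}\bigl(|\dot g|^2+\dot r^2\bigr)\qquad(r\ge1).\tag{3}$$

## 3. A formula for simplices

Let $\Delta^n=\{(\lambda_0,\dots,\lambda_n):\lambda_j\ge0,\ \sum\lambda_j=1\}$. For $l\le n$, regard $\Delta^l$ as the face where $\lambda_j=0$ for all $j>l$.

Put $D=3n+5$. A tuple $v=(v_0,\dots,v_n)\in X^{n+1}$ is *near* $p\in X$ if $\rho(v_j,p)\le D$ for all $j$. It is *small* if it is near some point.

**Lemma 3.** *There are maps $\sigma_v:\Delta^n\to G$ for $v\in X^{n+1}$, jointly smooth in $(v,\lambda)$, with the following properties.*

* **(a)** *$\sigma_{pv}=p\cdot\sigma_v$ for all $p\in X$.*
* **(b)** *If $v,v'$ are small, and $v_j=v'_j$ whenever $\lambda_j>0$, then $\sigma_v(\lambda)=\sigma_{v'}(\lambda)$.*
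* **(c)** *If $v$ is near $(g,r)$ and $r\ge1$, then $\operatorname{Jac}\sigma_v\le Cr^q$.*

The idea is to use the $j$-th coordinate of $\mathbb R^k$ as a switch that turns on the polynomial of $v_j$. There are only $k$ such switches, which is why the exponent changes when $n=k+1$.

*Proof.* Write $v_j=(a_j,P_j,r_j)$. Let $e_1,\dots,e_k$ be the standard basis of $\mathbb R^k$. Fix a smooth function $\chi$ equal to $0$ on $(-\infty,-\frac12]$ and to $1$ on $[\frac12,\infty)$. With a constant $L$ chosen below, put
$$\bar a=\sum_{j=0}^n\lambda_ja_j,\qquad \bar r=\sum_{j=0}^n\lambda_jr_j,\qquad \tau_j=2n\lambda_j-1,\qquad y=\bar a+L\bar r\sum_{j=1}^{\min(n,k)}\tau_je_j .$$
For $1\le j\le n$, define a function on $\mathbb R^k$ by
$$\chi_j(x)=\begin{cases}\chi\bigl(\langle x-a_j,e_j\rangle/r_j\bigr)&\text{if }j\le k,\\ \chi(\tau_{k+1})&\text{if }j=k+1.\end{cases}$$
Now set
$$F_0=P_0,\qquad F_j=(1-\chi_j)F_{j-1}+\chi_jP_j,\qquad \sigma_v(\lambda)=[F_n]_y .$$
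This is smooth in $(v,\lambda)$.

(a) Multiplying $v$ by $(a,Q,r)$ replaces $y$ by $a+ry$ and $\chi_j$ by $\chi_j(\frac{\cdot-a}{r})$. It replaces $P_j$ by $Q+r^{m+1}P_j(\frac{\cdot-a}{r})$, and therefore transforms each $F_j$ in the same way. Apply (2).

(b) If $v$ is small, the elements $v_j^{-1}v_i$ lie in a fixed compact set. So there is a constant $K$ with $|a_i-a_j|\le Kr_j$ and $r_i\ge r_j/K$ for all $i,j$. Take $L=K(K+1)$. For $1\le j\le\min(n,k)$,
$$\frac{\langle y-a_j,e_j\rangle}{r_j}=\frac{\langle\bar a-a_j,e_j\rangle}{r_j}+\frac{L\bar r}{r_j}\,\tau_j .$$
The first term on the right lies in $[-K,K]$, and $L\bar r/r_j\ge K+1$. So the sum is at most $-1$ if $\tau_j=-1$, and at least $1$ if $\tau_j\ge1$. Hence, on a neighbourhood of $y$,
$$\chi_j\equiv0\ \text{ if }\lambda_j=0,\qquad \chi_j\equiv1\ \text{ if }\lambda_j\ge1/n.\tag{4}$$
For $j=k+1$, (4) is immediate from the definition.

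The tuples $v$ and $v'$ give the same point $y$. Around $y$, each step $F_{j-1}\mapsto F_j$ is the same operation for both tuples: either $v_j=v'_j$, or $\lambda_j=0$ and the step does nothing, by (4). If $\lambda_0>0$, the two recursions start from the same $P_0$. If $\lambda_0=0$, then $\lambda_j\ge1/n$ for some $j\ge1$, and by (4) both recursions give $F_j=P_j$ around $y$. In either case they end with the same jet at $y$.

(c) If $n\le k$, then $F_n$ does not depend on $\lambda$, so $\sigma_v$ is horizontal. If $n=k+1$, then $F_n$ depends on $\lambda$ only through $\lambda_{k+1}$, so $\sigma_v$ is horizontal along the $k$-dimensional slices where $\lambda_{k+1}$ is constant.

Let $p=(g,r)$. The tuple $p^{-1}v$ lies in a fixed compact set, so the derivative of $\sigma_{p^{-1}v}$ has norm at most $C$. By (a) and (1), $\sigma_v$ stretches the horizontal directions just described by at most $Cr$, and every direction by at most $Cr^{m+1}$. Its Jacobian is thus at most $Cr^n$ if $n\le k$, and at most $Cr^kr^{m+1}$ if $n=k+1$. ∎

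## 4. Random barycentric coordinates

Choose a maximal $1$-separated set $Z\subset X$ and number its points. By homogeneity and comparison of volumes, a closed ball of radius $D$ contains at most $N$ points of $Z$, for some constant $N$.

Let $\xi_z$, $z\in Z$, be independent random variables, uniform in $[0,1]$. The *cost* of $z$ at $p\in X$ is $\rho(p,z)+\xi_z$. Sort $Z$ by increasing cost, breaking ties by the numbering, and call the sorted costs
$$c_0(p)\le c_1(p)\le\cdots.$$
Every cost is $1$-Lipschitz in $p$, and hence so is every $c_j$.

We have $c_{n+1}(p)\le D$. To see this, take points at distances $0,3,\dots,3(n+1)$ from $p$. Each lies within distance $1$ of a point of $Z$. These $n+2$ points of $Z$ are distinct, and each costs at most $3n+5$. In particular, the $n+2$ cheapest points lie within $D$ of $p$.

For $0\le j,l\le n$ define
$$\gamma_j=c_{j+1}-c_j,\qquad A_l=\gamma_0+\dots+\gamma_l=c_{l+1}-c_0,\qquad \lambda^l=\frac{(\gamma_0,\dots,\gamma_l,0,\dots,0)}{A_l}\in\Delta^l .$$
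Then $0\le A_0\le\dots\le A_n\le D$, and all $\gamma_j$ and $A_l$ are $2$-Lipschitz. The map $\lambda^l$ is defined on the open set $\{A_l>0\}$, where its pointwise Lipschitz constant is at most $C/A_l$.

**Lemma 4.** *Let $\mathcal H^s$ denote Hausdorff measure in $X$.*

* **(a)** *For $1\le l\le n$ and $p\in X$, we have $\mathbb E\,A_l(p)^{-l}\le C$.*
* **(b)** *For $0\le l\le n$ and compact $B\subset X$, the probability that $A_l$ has a zero in $B$ is at most $C\,\mathcal H^{l+1}(B)$.*

*Proof.* Suppose $A_l(p)\le\varepsilon$. Then there are distinct $z_0,\dots,z_{l+1}\in Z$ within $D$ of $p$ such that each of their costs, minus the cost of $z_0$, lies in $[0,\varepsilon]$. For a given tuple and a given value of $\xi_{z_0}$, this confines each of $l+1$ independent uniform variables to an interval of length $\varepsilon$. Therefore
$$\mathbb P\bigl(A_l(p)\le\varepsilon\bigr)\le N^{l+2}\varepsilon^{l+1}.\tag{5}$$
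Part (a) follows, because $\mathbb E\,A_l^{-l}\le1+\int_0^1l\,\varepsilon^{-l-1}\,\mathbb P(A_l\le\varepsilon)\,\mathrm d\varepsilon$.

For (b), cover $B$ by countably many nonempty sets $B_i$ and pick $p_i\in B_i$. A zero in $B_i$ forces $A_l(p_i)\le2\operatorname{diam}B_i$. By (5), the probability in question is at most $C\sum_i(\operatorname{diam}B_i)^{l+1}$. Take the infimum over covers. ∎

We next choose the simplex in which to use these coordinates. For $0\le j\le n$, let $v_j(p)$ be the *lowest-numbered* of the $j+1$ cheapest points at $p$. The tuple $v(p)$ is near $p$. Define
$$\Phi(p,\lambda)=\sigma_{v(p)}(\lambda).$$
Call $(p,\lambda)$ *allowed* if $\gamma_j(p)>0$ whenever $\lambda_j>0$. This holds for $\lambda=\lambda^l(p)$, and for convex combinations of such points. Although $v(p)$ jumps, $\Phi$ does not jump on allowed pairs.

**Lemma 5.** *If $w\mapsto(p(w),\lambda(w))$ is a locally Lipschitz map from a Riemannian manifold, possibly with boundary, to allowed pairs, then $h(w)=\Phi(p(w),\lambda(w))$ is locally Lipschitz.*

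*Proof.* If $\gamma_j(p)>0$, the set of the $j+1$ cheapest points is constant on a neighbourhood of $p$, and hence so is $v_j$. Fix $w$, let $w'$ be sufficiently close to it, and put $v'=v(p(w'))$. Then $v'_j=v_j(p(w))$ whenever $\lambda_j(w)>0$. By Lemma 3(b),
$$h(w)=\sigma_{v'}(\lambda(w)),\qquad h(w')=\sigma_{v'}(\lambda(w')).$$
Only finitely many tuples $v'$ occur over a bounded part of $X$, and each $\sigma_{v'}$ is smooth. So the pointwise Lipschitz constant of $h$ is locally bounded, and (L1) applies. ∎

## 5. The upper bounds

*Proof of Proposition 2.* Put $Y=f(M)$.

**Choice of the random variables.** Let $R>1$. By the area formula and (3), $\mathcal H^d(Y\times\{R\})\le V/R^d$. Take $R=C_0V^{1/d}$ with $C_0$ a sufficiently large constant. By Lemma 4(b), with probability at least $1/2$,
$$A_{d-1}>0\quad\text{on }Y\times\{R\}.\tag{6}$$
The set $Y\times[1,R]$ is a Lipschitz image of the $n$-dimensional space $M\times[1,R]$, so it is $\mathcal H^{n+1}$-null. By Lemma 4(b) again, almost surely
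$$A_n>0\quad\text{on }Y\times[1,R].\tag{7}$$
For $g\in G$ set
$$W(g)=A_n(g,1)^{-n}+\int_1^R r^{q-n}A_n(g,r)^{-n}\,\mathrm dr+R^{q-d}A_d(g,R)^{-d}.$$
Since $q\ge n=d+1$, Lemma 4(a) gives $\mathbb E\,W(g)\le CR^{q-d}$. By Tonelli's theorem and Markov's inequality, with probability at least $2/3$,
$$\int_M (W\circ f)\operatorname{Jac}f\le CR^{q-d}V\le CV^{q/d}.\tag{8}$$
Fix values of the $\xi_z$ for which (6), (7) and (8) all hold. By compactness, (6) and (7) remain true with $Y$ replaced by an open neighbourhood $U$.

**The homotopy.** Move each $g\in U$ along the following five paths in succession. Here $p=(g,R)$, the parameter $t$ runs over $[0,1]$, and linear combinations are taken in the vector space $G$ or in $\Delta^n$.

1. $t\mapsto(1-t)\,g+t\,\Phi\bigl((g,1),\lambda^n(g,1)\bigr)$.
2. $r\mapsto\Phi\bigl((g,r),\lambda^n(g,r)\bigr)$, for $1\le r\le R$.
3. $t\mapsto\Phi\bigl(p,\ (1-t)\lambda^n(p)+t\lambda^d(p)\bigr)$.
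4. $t\mapsto\Phi\bigl(p,\ (1-t)\lambda^d(p)+t\lambda^{d-1}(p)\bigr)$.
5. $t\mapsto(1-t)\,\Phi\bigl(p,\lambda^{d-1}(p)\bigr)$.

These are defined by (6), (7) and the inequality $A_d\ge A_{d-1}$. By Lemma 5, each is locally Lipschitz jointly in $g$ and the parameter. Since $Y$ is compact, their concatenation restricts to a Lipschitz homotopy $H$ on $Y$, from the inclusion to the constant map $0$.

**Its volume.** In each stage, the domain of $H\circ(f\times\mathrm{id})$ splits into finitely many Borel sets on which the tuple $v$ in the definition of $\Phi$ is constant. By (L2), we may treat $v$ as fixed when computing Jacobians.

We use the following bound. If a locally Lipschitz map $h(g,t)$ has pointwise Lipschitz constants at most $\alpha$ in $g$ and $\beta$ in $t$, then almost everywhere
$$\operatorname{Jac}\bigl(h\circ(f\times\mathrm{id})\bigr)\le\alpha^d\beta\operatorname{Jac}f.\tag{9}$$

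*Stage 1.* The map $(g,t,\lambda)\mapsto(1-t)g+t\sigma_v(\lambda)$ has derivative of norm at most $C$ wherever $v$ is near $(g,1)$. Indeed, left translations are affine isometries, so Lemma 3(a) reduces this to $g=0$, where it follows from compactness. Thus (9) applies with $\alpha=C/A_n$ and $\beta=C$. Since $A_n\le D$, the Jacobian is at most
$$CA_n(g,1)^{-n}\operatorname{Jac}f.$$

*Stage 2.* By (3), the bound (9) applies to the $\Delta^n$-valued map $\lambda^n(g,r)$ with $\alpha=\beta=C/(rA_n)$. By Lemma 3(c), composing with $\sigma_v$ multiplies the Jacobian by at most $Cr^q$. The result is at most
$$Cr^{q-n}A_n(g,r)^{-n}\operatorname{Jac}f.$$

*Stage 3.* Since $A_d\le A_n$, the bound (9) applies to $(1-t)\lambda^n+t\lambda^d$ with $\alpha=C/(RA_d)$ and $\beta=\sqrt2$. After composing with $\sigma_v$, the Jacobian is at most
$$CR^{q-d}A_d(g,R)^{-d}\operatorname{Jac}f.$$

*Stages 4 and 5.* For fixed $v$, these factor through $\Delta^d$ and $\Delta^{d-1}\times[0,1]$ respectively. Both spaces have dimension $d$, so the $(d+1)$-dimensional Jacobians vanish.

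Adding the stages gives
$$\operatorname{vol}\bigl(H\circ(f\times\mathrm{id})\bigr)\le C\int_M(W\circ f)\operatorname{Jac}f,$$
and (8) completes the proof. ∎

*Proof of the upper bounds in Theorem 1.* For $f:S^d\to G$, use $H\circ(f\times\mathrm{id})$ on a collar of the boundary of the ball, and the constant map inside. This gives $\delta^d(V)\le CV^{q/d}$.

Given a $d$-cycle $a$ of mass at most $V$, write $a=\sum\pm f_i$, repeating simplices according to their multiplicity. Apply Proposition 2 to the disjoint union of the $f_i$. The usual prism operator of $H$ gives a chain of mass at most $CV^{q/d}$ with boundary $a-a'$, where $a'$ is a cycle supported at one point. Since $d\ge1$, the cycle $a'$ bounds a chain supported at that point, which has mass zero. Hence $\mathrm{FV}^{d+1}(V)\le CV^{q/d}$. ∎

## 6. The lower bounds

Consider the $d$-form on $G$
$$\eta=u\,\mathrm dx_1\wedge\dots\wedge\mathrm dx_d,\qquad u(x,P)=\begin{cases}x_{d+1}&\text{if }d<k,\\ P(x)&\text{if }d=k.\end{cases}$$
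It satisfies $s_r^*\eta=r^q\eta$.

The form $\mathrm d\eta$ is a wedge product of orthonormal covectors. This is clear for $d<k$. For $d=k$, we have $\mathrm du(\dot x,\dot P)=\dot P(x)+\langle\nabla P(x),\dot x\rangle$, and the second term disappears on wedging with $\mathrm dx_1\wedge\dots\wedge\mathrm dx_k$. By Stokes' theorem, any Lipschitz ball or chain with boundary $a$ therefore has volume or mass at least $|\int_a\eta|$.

We now give a smooth horizontal map $f:S^d\to G$ with $\int f^*\eta\ne0$.

* If $d<k$, let $f(x)=[0]_x$ for $x\in S^d\subset\mathbb R^{d+1}\subset\mathbb R^k$. Then $|\int f^*\eta|$ is the volume of the unit ball in $\mathbb R^{d+1}$.
* If $d=k$, choose a nonzero smooth function $\varphi\ge0$ with compact support in the open unit ball of $\mathbb R^k$. For $(x,t)\in S^k\subset\mathbb R^k\times\mathbb R$, let $f(x,t)=[\operatorname{sgn}(t)\varphi]_x$. This is smooth because $\varphi$ vanishes near the unit sphere. The two hemispheres project to $\mathbb R^k$ with opposite orientations, so $|\int f^*\eta|=2\int\varphi>0$.

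For every $r>0$, the sphere $s_r\circ f$ has volume $r^d\operatorname{vol}f$. Pushing forward the fundamental cycle of a smooth triangulation of $S^d$ gives a cycle of at most that mass. Every filling of this sphere or cycle has volume or mass at least $r^q|\int f^*\eta|$. Choosing $r^d=V/\operatorname{vol}f$ gives
$$\delta^d(V)\ge C^{-1}V^{q/d},\qquad \mathrm{FV}^{d+1}(V)\ge C^{-1}V^{q/d}.$$
This completes the proof of Theorem 1. ∎

## References

1. D. Allcock, *An isoperimetric inequality for the Heisenberg groups*, Geom. Funct. Anal. 8 (1998), 219–233.
2. G. Basso, S. Wenger, R. Young, *Undistorted fillings in subsets of metric spaces*, Adv. Math. 423 (2023), 109024.
3. J. Burillo, *Lower bounds of isoperimetric functions for nilpotent groups*, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 25 (1996), 1–8.
4. D. Epstein, J. Cannon, D. Holt, S. Levy, M. Paterson, W. Thurston, *Word Processing in Groups*, Jones and Bartlett, 1992.
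5. H. Federer, W. Fleming, *Normal and integral currents*, Ann. of Math. 72 (1960), 458–520.
6. M. Gromov, *Asymptotic invariants of infinite groups*, London Math. Soc. Lecture Note Ser. 182, 1993.
7. M. Gruber, *Filling invariants of stratified nilpotent Lie groups*, Math. Z. 293 (2019), 39–79.
8. U. Lang, T. Schlichenmaier, *Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions*, Int. Math. Res. Not. 2005, 3625–3655.
9. G. Miller, R. Peng, S. C. Xu, *Parallel graph decompositions using random shifts*, Proc. SPAA 2013.
10. G. Miller, R. Peng, A. Vladu, S. C. Xu, *Improved parallel algorithms for spanners and hopsets*, arXiv:1309.3545.
11. A. Ol'shanskii, M. Sapir, *Quadratic isometric functions of the Heisenberg groups. A combinatorial proof*, J. Math. Sci. (New York) 93 (1999), 921–927.
12. G. Pallier, *Nilpotent groups have polynomially bounded homological filling invariants*, arXiv:2603.25890.
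13. S. Rigot, S. Wenger, *Lipschitz non-extension theorems into jet space Carnot groups*, arXiv:0907.5187.
14. B. Warhurst, *Jet spaces as nonrigid Carnot groups*, J. Lie Theory 15 (2005), 341–356.
15. S. Wenger, R. Young, *Lipschitz extensions into jet space Carnot groups*, arXiv:0911.0919.
16. R. Young, *Filling inequalities for nilpotent groups*, arXiv:math/0608174; published as *Filling inequalities for nilpotent groups through approximations*, Groups Geom. Dyn. 7 (2013), 977–1011.
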